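\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand\setsep{;\ }
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\ov{\overline}

\begin{document}
\title{Monotone retractability and full skeletons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of C\'uth and Kalenda, monotone retractability and the existence of a full retractional skeleton are equivalent for countably compact spaces. We derive both implications directly from the definitions. The proof needs no elementary models, compactifications or function spaces, and no retraction has to be constructed: in each direction the required retractions are selected from the given ones.
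\end{abstract}
\maketitle

\section{Introduction and main results}

Many non-metrizable spaces can be studied through their retractions onto small subspaces. This note concerns two ways of organizing such retractions. The first is due to Kubi\'s and Michalewski \cite{KM} for compact spaces, and we use it in the generality of \cite{CK}.

\begin{definition}
Let $X$ be a countably compact space and $\Gamma$ an up-directed partially ordered set. A family $\{r_s\}_{s\in\Gamma}$ of retractions on $X$ is a \emph{retractional skeleton} if
\begin{enumerate}[\upshape (i)]
\item every range $r_s[X]$ is compact and metrizable;
\item $r_s\circ r_t=r_t\circ r_s=r_s$ whenever $s\le t$;
\item every sequence $s_0<s_1<\cdots$ has a supremum $t$ in $\Gamma$, and $r_{s_n}\to r_t$ pointwise;
\item the net $(r_s(x))_{s\in\Gamma}$ converges to $x$ for each $x\in X$.
\end{enumerate}
The skeleton is \emph{full} if the ranges $r_s[X]$ cover $X$.
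\end{definition}

The second is due to Rojas-Hern\'andez \cite{R}. It imposes no compatibility on the retractions, only on their networks.

\begin{definition}
A space $X$ is \emph{monotonically retractable} if for each countable $A\subset X$ there are a retraction $r_A$ on $X$ and a countable family $\N(A)$ of subsets of $X$ such that
\begin{enumerate}[\upshape (a)]
\item $A\subset r_A[X]$;
\item $\N$ is \emph{$\omega$-monotone}: $A\subset B$ implies $\N(A)\subset\N(B)$, and $\N(\bigcup_n A_n)=\bigcup_n\N(A_n)$ whenever $A_0\subset A_1\subset\cdots$;
\item $\N(A)$ is a \emph{network of $r_A$}: for each $x\in X$ and each neighborhood $U$ of $r_A(x)$ there is $N\in\N(A)$ with $x\in N\subset r_A^{-1}[U]$.
\end{enumerate}
\end{definition}

Our aim is a short proof of the main result of C\'uth and Kalenda \cite[Theorem 1.1]{CK}.

\begin{theorem}\label{t:main}
For a countably compact space $X$ the following are equivalent:
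\begin{enumerate}[\upshape (1)]
\item $X$ is monotonically retractable.
\item $X$ has a full retractional skeleton.
\end{enumerate}
\end{theorem}

The compact spaces satisfying (2) are exactly the Corson compacta \cite[Theorem 3.11]{C}. As in \cite{CK}, this yields the answer to a question from \cite{RT}.

\begin{corollary}
The monotonically retractable compact spaces are exactly the Corson compacta.
\end{corollary}

Let us compare our argument with the earlier ones. In \cite{CK} both conditions are shown to be equivalent to a separation property of countable elementary models. That proof transfers skeletons from $X$ to $\beta X$ and relies on a characterization of skeletons in compact spaces by Kubi\'s \cite{K}.

A route without models goes through the work of Casarrubias-Segura and Rojas-Hern\'andez \cite{CR}. We have not seen that paper and describe the method from its relative version in \cite[Lemma 3.2, Theorems 4.1 and 4.2]{CGR}. For (1)$\Rightarrow$(2), the retractions are reindexed by countable families of closed sets, using an $\omega$-monotone closure operator. For (2)$\Rightarrow$(1), one passes to dense subsets of function spaces over the ranges of the retractions, and obtains the networks from \emph{monotone $\omega$-stability}, a property of $X$ defined through $C_p(X)$. One must then know separately that countably compact spaces have this property.

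The main simplification here is in (2)$\Rightarrow$(1). We write the networks down explicitly, as preimages of basic open sets under members of the skeleton, and verify them with one decreasing sequence of closed sets. Our proof of (1)$\Rightarrow$(2) is a streamlined form of the saturation argument just mentioned. The index set is simply a cofinal family of countable subsets of $X$, and both (ii) and (iii) follow from the single inclusion \eqref{e:key} below.

Theorem~\ref{t:main} is proved in Section 3, using only the textbook facts listed in Section 2.

\section{Preliminaries}

Spaces are nonempty and Tychonoff, and finite sets count as countable. A \emph{retraction} on $X$ is a continuous map $r:X\to X$ with $r\circ r=r$. Its range is its set of fixed points, and so is closed. A \emph{network} of a space is a family of subsets such that every open set is a union of some of them.

\begin{fact}\label{f:cc}
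Let $X$ be a countably compact space.
\begin{enumerate}[\upshape (a)]
\item A decreasing sequence of nonempty closed subsets of $X$ has nonempty intersection.
\item A continuous map from $X$ to a metrizable space takes closed sets to closed sets.
\item A closed subspace of $X$ with a countable network is compact and metrizable.
\end{enumerate}
\end{fact}

\begin{proof}
Assertion (a) restates countable compactness. This property passes to closed subspaces and continuous images, and in metrizable spaces it implies compactness, which gives (b). The subspace in (c) is countably compact and Lindel\"of, hence compact. A compact space with a countable network is metrizable \cite[3.1.19 and 4.2.8]{E}.
\end{proof}

Two remarks on skeletons will be used. First, by (ii), $r_s[X]\subset r_t[X]$ whenever $s\le t$. Second, (iii) also holds for sequences $s_0\le s_1\le\cdots$, because such a sequence is either eventually constant or a strictly increasing sequence with each term repeated finitely often.

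\section{Proof of the main result}

We prove a more precise form of each implication, beginning with (1)$\Rightarrow$(2). The idea of adding to a countable set a point of each relevant intersection is the one used in \cite[Lemma 3.2]{CGR}.

\begin{proposition}\label{p:skeleton}
Let $A\mapsto(r_A,\N(A))$ witness that a countably compact space $X$ is monotonically retractable. Let $\Gamma$ consist of the countable sets $A\subset X$ which meet every nonempty set of the form $N\cap N'$ with $N,N'\in\N(A)$. Order $\Gamma$ by inclusion. Then $\{r_A\}_{A\in\Gamma}$ is a full retractional skeleton in $X$.
\end{proposition}

\begin{proof}
Suppose that $A_0\subset A_1\subset\cdots$ are countable and that, for each $n$, the set $A_{n+1}$ meets every nonempty $N\cap N'$ with $N,N'\in\N(A_n)$. Then $\bigcup_n A_n\in\Gamma$, since any two members of $\N(\bigcup_n A_n)$ lie in a common $\N(A_n)$. Every increasing sequence in $\Gamma$ is of this kind, so its union is its supremum in $\Gamma$. Moreover, each $\N(A_n)$ is countable, so a sequence of this kind can be built starting from any countable $A_0$. Hence every countable subset of $X$ is contained in a member of $\Gamma$, and $\Gamma$ is up-directed.

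As $r_A(x)=x$ for $x\in A$, condition (iv) and fullness follow. Condition (i) follows from Fact~\ref{f:cc}(c), because $\{r_A[N]\setsep N\in\N(A)\}$ is a countable network of $r_A[X]$.

For the remaining conditions we show that
\begin{equation}\label{e:key}
r_A[N]\subset\ov{N\cap A}\qquad\text{for all $A\in\Gamma$ and $N\in\N(A)$.}
\end{equation}
Let $x\in N$ and let $U$ be a neighborhood of $r_A(x)$. Choose $N'\in\N(A)$ with $x\in N'\subset r_A^{-1}[U]$. Since $x\in N\cap N'$, there is $a\in A\cap N\cap N'$, and then $a=r_A(a)\in U$. So $U$ meets $N\cap A$, which proves \eqref{e:key}.

The family $\N(A)$ covers $X$, so \eqref{e:key} gives $r_A[X]\subset\ov A$. If $A\subset B$ are in $\Gamma$, then $r_B$ fixes the points of $\ov A$, and therefore $r_B\circ r_A=r_A$.

Now fix $A\in\Gamma$, $x\in X$ and a closed neighborhood $W$ of $r_A(x)$. Choose $N\in\N(A)$ with $x\in N\subset r_A^{-1}[W]$. If $B\in\Gamma$ and $N\in\N(B)$, then \eqref{e:key} gives $r_B(x)\in\ov N\subset r_A^{-1}[W]$. Thus
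\begin{equation}\label{e:W}
r_A(r_B(x))\in W\qquad\text{whenever $B\in\Gamma$ and $N\in\N(B)$.}
\end{equation}
We apply this twice, recalling that the closed neighborhoods $W$ form a neighborhood base at $r_A(x)$.
\begin{itemize}
\item If $A\subset B\in\Gamma$, then \eqref{e:W} applies for every $W$. Hence $r_A(r_B(x))=r_A(x)$, which completes the proof of (ii).
\item If $A$ is the union of an increasing sequence $(A_n)$ in $\Gamma$, then $N\in\N(A_n)$ for all large $n$. For these $n$ we get $r_{A_n}(x)=r_A(r_{A_n}(x))\in W$. This proves (iii).\qedhere
\end{itemize}
\end{proof}

We turn to (2)$\Rightarrow$(1). The recursion over finite sets in the first paragraph of the proof is a standard device, see \cite[Lemma 2.6]{GR}. The last paragraph adapts a compactness argument familiar from inverse sequences. Compactness plays a similar role in \cite[Lemma 4.6]{CK}.

\begin{proposition}\label{p:network}
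A countably compact space $X$ with a full retractional skeleton $\{r_s\}_{s\in\Gamma}$ is monotonically retractable, and the witnessing retractions can be taken from the skeleton.
\end{proposition}

\begin{proof}
The skeleton is full and $\Gamma$ is up-directed. So, by recursion on $|F|$, we can choose $s(F)\in\Gamma$ for each finite $F\subset X$ such that $F\subset r_{s(F)}[X]$ and $s(G)\le s(F)$ for all $G\subset F$. Fix a countable base $\B_F$ of $r_{s(F)}[X]$, and for countable $A\subset X$ put
\[
\N(A)=\bigl\{r_{s(F)}^{-1}[V]\setsep F\subset A\text{ finite},\ V\in\B_F\bigr\}.
\]
This family is countable. The assignment $\N$ is $\omega$-monotone, because a finite subset of an increasing union lies in one of its terms.

Given a countable $A\subset X$, write it as the union of finite sets $F_0\subset F_1\subset\cdots$, and put $s_n=s(F_n)$ and $t=\sup_n s_n$. We assign to $A$ the retraction $r_t$. Its range contains every $F_n$, hence $A$. It remains to check that $\N(A)$ is a network of $r_t$.

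Let $x\in X$ and let $U$ be an open neighborhood of $r_t(x)$. Consider the closed sets
\[
H=X\setminus r_t^{-1}[U]\qquad\text{and}\qquad H_n=\{y\in H\setsep r_{s_n}(y)=r_{s_n}(x)\}.
\]
The sets $H_n$ decrease, since $r_{s_n}=r_{s_n}\circ r_{s_{n+1}}$. Their intersection is empty: by (iii), a common point $y$ would satisfy $r_t(y)=r_t(x)\in U$, contrary to $y\in H$. By Fact~\ref{f:cc}(a) some $H_n$ is empty, that is, $r_{s_n}(x)\notin r_{s_n}[H]$. By Fact~\ref{f:cc}(b) the set $r_{s_n}[H]$ is closed in $r_{s_n}[X]$, so some $V\in\B_{F_n}$ contains $r_{s_n}(x)$ and misses $r_{s_n}[H]$. Then $r_{s_n}^{-1}[V]\in\N(A)$ and
\[
x\in r_{s_n}^{-1}[V]\subset X\setminus H=r_t^{-1}[U].\qedhere
\]
\end{proof}

Propositions~\ref{p:skeleton} and~\ref{p:network} together prove Theorem~\ref{t:main}.

\end{document}
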